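# Lossless microcavities in diamond-based photonic crystal slabs by weak index modification

Claude

*Autonomous unpublished manuscript*

**Abstract**: We show that radiation loss can be removed completely from a double-heterostructure cavity in a diamond photonic crystal slab. Starting from a waveguide with an ordinary guided band edge, we construct an isotropic refractive index profile for which the three-dimensional Maxwell equations have an exact mode of real frequency and finite energy. Thus $Q=\infty$ at finite mode volume $V$. The index is only lowered, by an arbitrarily small amount, and the diamond around the colour centre is untouched. To leading order in the index change, $V$ can be as close as desired to that of the smallest conventional heterostructure. In a device $J$ periods long, $Q$ grows at least as $\exp(cJ^\alpha)$ at bounded $V$, for any chosen $\alpha<1$. The results are analytical and assume a non-absorbing material.

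## 1. Introduction

Strong coupling between a colour centre and a photon calls for a cavity with a large ratio $Q/V^{1/2}$. In a photonic crystal slab (PCS) the in-plane loss can be suppressed by adding periods. The remaining loss is radiation into the air, and it has traditionally been reduced by confining the light more gently, at a cost in volume.

Tomljenovic-Hanic, Greentree, de Sterke and Prawer [1] adapted the double-heterostructure [2,3] to diamond by lowering the refractive index on either side of a short section of waveguide. They calculated $Q\sim10^6$ and $V<2(\lambda/n)^3$ for a single index step $\Delta n\approx0.02$, and $Q=3.1\times10^7$ for a graded profile. Geometrically tuned slabs and nanobeams reach calculated values of $10^9$ and above [4,5], and the radiation from heterostructures now has a semi-analytic theory [6]. In thin-film diamond, $Q=1.8\times10^5$ has been measured at 737 nm [7]. All of these designs radiate.

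The closest earlier idea is due to Englund, Fushman and Vučković [8], who noted that a field with no Fourier components in the light cone would have no vertical loss. Their inversion from field to structure was approximate and gave $Q\approx4\times10^6$. The lossless states that we know of need ingredients which a slab cavity lacks. Bound states in the continuum of a periodic slab extend over the whole slab [9]. Localized ones have used vanishing permittivity [10], a structured medium of unbounded thickness [11], or a three-dimensional photonic crystal. In the recent gapless crystal of Shi *et al.* [12], simulations give a $Q$ that grows as the cube of the crystal size.

Here we prove that a thin dielectric slab in air can hold a localized mode with no radiation at all. As in Ref [1], the cavity is made by post-processing the index of an existing waveguide, without moving any holes.

## 2. The concept

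A heterostructure mode is approximately a band-edge Bloch mode multiplied by an envelope $f$. In scaled units,

$$-f''+Wf=\beta f,\qquad 0\le W\le1, \tag{1}$$

where $W$ is the local index reduction as a fraction of the largest one allowed. Following von Neumann and Wigner [13] and Ref [8], we choose the field first and deduce the structure. We take $f$ positive, with tails slightly slower than exponential. The light-cone part of the field can then be filtered out with an error that is small *relative to the local field*, even far from the cavity.

The filtered field does not radiate, but a small additional polarization is needed to sustain it. This polarization is generally not parallel to the electric field, so it cannot simply be absorbed into a scalar index. Fine gratings, however, behave as birefringent media [14]. One set of gratings cancels most of the unwanted polarization, a weaker and finer set cancels most of the remainder, and the sequence converges to an exact solution.

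This iteration follows the pattern of Nash's construction of isometric embeddings [15]. Isotropic microstructure has also been used to approximate anisotropic cloaks [16] and to remove anisotropy in the static conductivity problem [17]. The version needed for Maxwell's equations is proved below.

## 3. Cavity design and method

We set the period and the speed of light to one. The waveguide runs along $x$, the slab normal is $y$, and the unit cell is $U=\{|x|<1/2\}$. The diamond occupies a periodic open set $D$ of finite thickness, symmetric in $y$, whose width may be finite or infinite. The permittivity $\varepsilon_0$ is $n^2=2.4^2$ in $D$ and 1 elsewhere. A lossless mode is a nonzero solution of

$$\nabla\times\nabla\times E=\Lambda\varepsilon E,\qquad \Lambda=\omega^2>0, \tag{2}$$

in the sense of distributions, with $E$ and $\nabla\times E$ square integrable over all space.

We make one assumption about the waveguide.

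**(A)** *Among fields that are even under $y\to-y$, the Bloch problem at $k=\pi$ has a simple isolated eigenvalue $\Lambda_0>0$, whose band is $\Lambda_{\rm B}(\pi+q)=\Lambda_0+bq^2+O(q^4)$ with $b>0$.*

This is the familiar band edge of the W1 waveguide on which mode-gap cavities rely [1–3]. We take it from band calculations and do not prove it for a particular lattice. The band-edge mode $u$ is chosen real, with $\int_U\varepsilon_0|u|^2=1$.

The colour centre sits at $r_0\in U\cap D$, where $u(r_0)\ne0$. We leave untreated a closed, periodic, mirror-symmetric set $Z$ that contains a ball about $r_0$. This could be one small ball per period, or the entire waveguide channel. Define

$$V_c=\frac1{n^2|u(r_0)|^2},\qquad \Gamma_*=\int_{(U\cap D)\setminus Z}|u|^2,\qquad V=\frac{\int\varepsilon|E|^2}{n^2|E(r_0)|^2},$$

and suppose that $\Gamma_*>0$. The usual mode volume, normalized at the field maximum, is at most $V$.

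Choose a smooth bounded open set $\Omega$ whose closure lies in $(U\cap D)\setminus Z$ and avoids the zeros of $u$. Choose two smooth dose functions with values in $[0,1]$. The first, $\chi\not\equiv0$, has compact support in $\Omega$. The second, $\chi_1$, has compact support in $(U\cap D)\setminus Z$ and equals 1 near $\overline\Omega$. All three are mirror symmetric and are repeated periodically. The overlap $\Gamma=\int_U\chi|u|^2$ can be made arbitrarily close to $\Gamma_*$.

Fix $0<\alpha<1$. We call a smooth, even, positive envelope $f(\tau)$ with $f(0)=1$ *admissible* if

- $f$ is a multiple of $\exp(-\sigma|\tau|^\alpha)$ for large $|\tau|$, with $\sigma>0$, and
- for some $\beta$, the function $W=\beta+f''/f$ has $\inf W>0$ and $\sup W<1$.

Examples are given in Section 4. Every admissible envelope satisfies

$$|f^{(l)}|\le C_lf,\qquad f(\tau-\tau')\le Cf(\tau)e^{\sigma|\tau'|^\alpha}. \tag{3}$$

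Let $\Delta=n^2-(n-\Delta n)^2$ be the available permittivity change, and put

$$\eta=(\Lambda_0\Gamma\Delta/b)^{1/2},\quad f_j=f(\eta j),\quad \Lambda=\Lambda_0+b\beta\eta^2,\quad s=\eta^3. \tag{4}$$

We work about the periodic medium $\varepsilon_s=\varepsilon_0-s\chi_1$. The small offset $s$ lets the gratings oscillate without exceeding $n^2$. Below, constants $C$ are independent of $\eta$ and of the cell number $j$.

A field $F$ is represented by the sequence $F_j(r)=(-1)^jF(r+j\hat x)$, $r\in U$. Its transform $\hat F(q)=\sum_jF_je^{-iqj}$ has Bloch wavenumber $\pi+q$. The difference $(dF)_j=F_{j+1}-F_j$ corresponds to multiplication by $d(q)=e^{iq}-1$. For a fixed integer $N$, we measure slowly varying sequences by

$$\|F\|=\max_{0\le l\le N}\ \sup_j\frac{|(d^lF)_j|}{\eta^lf_j},$$

where $|\cdot|$ is the relevant norm in one cell. For $\eta\le1$, Eq. (3) gives $|(d^l(1/f))_j|\le C\eta^l/f_j$. Together with the product rule for differences it yields, for any scalar sequence $m$,

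$$\|d^lf\|\le C_l\eta^l,\qquad \|mF/f\|\le C\|m\|\,\|F\|. \tag{5}$$

Finally we specify the filter. Fix $1<\gamma<1/\alpha$. A $2\pi$-periodic function $T(q)$, possibly operator valued, is called *regular* if $|T^{(l)}|\le C^{l+1}(l!)^\gamma$ for all $l$. Integrating by parts $l$ times and optimizing $l$ bounds its $j$th Fourier coefficient by $C\exp(-c|j|^{1/\gamma})$. This is summable against $\exp(\sigma|j|^\alpha)$, so Eq. (3) gives

$$\sup_j\frac{|(TF)_j|}{f_j}\le C\sup_j\frac{|F_j|}{f_j},\qquad \|TF\|\le C\|F\|. \tag{6}$$

The filter $\theta(q)$ is real, even and regular. It equals 1 near $q=0$ and vanishes outside a small interval, independent of $\eta$. Such cut-off functions exist because $\gamma>1$ [18]. The product of $\theta$ with a function analytic near its support is regular. If a regular function is analytic near 0 and vanishes there to order $l$, it is $d^l$ times a regular function.

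## 4. Analytical results

Our main result is the following.

**Theorem.** *Assume (A). Fix $\chi$, $\chi_1$, an admissible $f$ and an integer $M\ge2$. For every sufficiently small $\Delta>0$ there is a real scalar permittivity $\varepsilon$, continuous in $D$, with these properties.*

1. *$n^2-\Delta\le\varepsilon\le n^2$ in $D$, and $\varepsilon=\varepsilon_0$ in $Z$ and in the air.*
2. *Equation (2) has a lossless mode, with $|E_j-f_ju|_{L^2(U)}\le C\eta f_j$ for all $j$.*
3. *$\varepsilon$ differs by at most $C\Delta^M$ from the smooth profile in Eq. (14).*
4. *$V=(1+O(\eta))\,V_c\,\eta^{-1}\int f^2$.*

*Moreover, for every $\alpha\in(0,1)$ the dose functions and envelope can be chosen so that*

$$V<2.47\,V_c\left(\frac{b}{\Lambda_0\Gamma_*\Delta}\right)^{1/2}. \tag{7}$$

We begin the proof with the periodic waveguide, treating $q$, $\Lambda$ and $s$ for the moment as independent. Its response is singular at the band edge, so we use the standard bordered, or Grushin, formulation [19]. Let $L=\nabla\times\nabla\times{}-\Lambda\varepsilon_s$. Given an even field $p$ in the Sobolev space $H^2(\Omega)$ and a number $g$, we seek an even field $v$ of wavenumber $\pi+q$ and a number $m$ such that, in $U$,

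$$Lv=\chi(p-mu),\qquad \int_U\chi\,u\cdot v=\Gamma g. \tag{8}$$

At $(q,\Lambda,s)=(0,\Lambda_0,0)$ this problem has a bounded inverse. Indeed, by (A) the first equation is solvable exactly when its right side is orthogonal to $u$, which fixes $m$. The second equation then fixes the multiple of $u$ in $v$.

After the factor $e^{iqx}$ is removed from $v$, the operator acts from a fixed space, the even antiperiodic fields in $H(\mathrm{curl})$, to its dual. It depends analytically on $(q,\Lambda,s)$. A Neumann series therefore gives an analytic solution in a complex neighbourhood of $(0,\Lambda_0,0)$,

$$v=\mathcal Ap+gw,\qquad m=\mathcal Bp+g\mu,$$

with $w=u$ and $\mu=0$ at its centre. We take the support of $\theta$ inside this neighbourhood.

We also need pointwise control of $v$. Near $\overline\Omega$ and near $r_0$ the permittivity $\varepsilon_s$ is constant. Taking the divergence of $Lv=F$ there gives

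$$-\nabla^2v-\Lambda\varepsilon_sv=F+\frac{\nabla(\nabla\cdot F)}{\Lambda\varepsilon_s}.$$

By interior elliptic regularity, $p\in H^l(\Omega)$ implies $v\in H^l$ on $\Omega$ and on a small ball about $r_0$, with uniform bounds and analytic dependence on the parameters. As the cell norm for electric fields we use the sum of the $H(\mathrm{curl})$ norm on $U$ and the $H^2$ norms on these two sets. In three dimensions the latter bound the field pointwise.

To find $\mu$, set $p=0$, $g=1$, $s=0$, and pair Eq. (8) with the Bloch mode $u_q$:

$$\mu\int_U\chi\,\overline{u_q}\cdot u=\big(\Lambda-\Lambda_{\rm B}(\pi+q)\big)\int_U\varepsilon_0\,\overline{u_q}\cdot w.$$

At the band edge the two integrals are $\Gamma$ and 1. Hence at $\Lambda=\Lambda_0$, $s=0$ we have $\mu=-bq^2/\Gamma+O(q^3)$ and $\partial_\Lambda\mu=1/\Gamma+O(q)$. Inserting the values (4) and expanding in $\Lambda-\Lambda_0$ and $s$, we obtain

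$$\begin{aligned}\theta\mu&=\frac b\Gamma\,(\beta\eta^2+2\cos q-2)+\eta^3T_1+\eta^2d\,T_2+d^3T_3,\\ \theta w&=u+\eta^2T_4+d\,T_5,\end{aligned}\tag{9}$$

where the $T_i$ are regular, uniformly in $\eta$.

Next we assemble these Bloch solutions into a localized field. For a real sequence $p_j\in H^2(\Omega)$ with $\|p\|<\infty$, define

$$\hat E=\theta\,(\mathcal A\hat p+\hat fw),\qquad \hat m=\theta\,(\mathcal B\hat p+\hat f\mu).$$

Complex conjugation turns Eq. (8) at $q$ into Eq. (8) at $-q$, so $E$ and $m$ are real. Integration over $q$ gives an exact equation in all space,

$$(LE)_j=\chi\,[(\theta p)_j-m_ju]. \tag{10}$$

Put $e_j=E_j-f_ju$ and $m^0_j=(b\eta^2/\Gamma)W(\eta j)f_j$. By Eq. (3), the sequence $f_{j+1}-2f_j+f_{j-1}-\eta^2f''(\eta j)$ has norm $O(\eta^4)$. Equations (5), (6) and (9) then give

$$\|e\|\le C(\eta+\|p\|),\qquad \|m-m^0\|\le C(\eta^3+\|p\|). \tag{11}$$

The source in Eq. (10) should be a scalar multiple of $E$. We therefore introduce the map $\Phi(p)=-(m/f)\,e|_\Omega$ and rewrite that equation as

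$$(LE)_j+\frac{m_j}{f_j}\chi E_j=\chi\,[\theta p-\Phi(p)]_j. \tag{12}$$

On the ball $\|p\|\le\eta^2$ we have $\|e\|\le C\eta$ and $\|m\|\le C\eta^2$. Both $e$ and $m$ are affine in $p$ with bounded linear parts. Equation (5) thus gives

$$\|\Phi(p)\|\le C\eta^3,\qquad \|\Phi(p)-\Phi(p')\|\le C\eta\|p-p'\|.$$

For small $\eta$, $\Phi$ maps the ball into itself. Take $N=4M-3$ and let $p$ be the $N$th iterate of $\Phi$, starting from zero. Then $\|p\|\le C\eta^3$ and $\|p-\Phi(p)\|\le C\eta^{N+3}$. Since $\theta-1$ is $d^N$ times a regular function, Eq. (6) also gives $|(\theta p-p)_j|\le C\eta^{N+3}f_j$. The right side of Eq. (12) is therefore bounded pointwise by $C\eta^{4M}f_j$.

Since $u$ has no zeros on $\overline\Omega$, Eq. (11) gives $|E_j|\ge cf_j$ there. We have shown that

$$\nabla\times\nabla\times E=\Lambda(\bar\varepsilon E+P),\qquad |P|\le C\eta^{4M}|E|\ \text{ pointwise}, \tag{13}$$

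where in cell $j$

$$\bar\varepsilon=\varepsilon_0-\eta^3\chi_1-\frac{m_j}{\Lambda f_j}\chi,\qquad \frac{m_j}{\Lambda f_j}=\Delta\,[W(\eta j)+O(\eta)]. \tag{14}$$

This is a graded heterostructure with one dose per period. In each cell the residual polarization $P$ has compact support in $\Omega$. Both $E$ and $P$ are smooth on $\overline\Omega$, because each of the finitely many iterations preserves $H^l$ regularity for every $l$.

We now remove $P$ exactly, without changing the field outside the treated regions.

**Lemma.** *There are absolute constants $\rho_0$ and $C$ with the following property. Let $E$, $\varepsilon$ and $P$ be real and smooth on $\overline\Omega$, with $E$ nowhere zero, $2\le\varepsilon\le6$, and $P$ compactly supported in $\Omega$. Suppose that $\nabla\times\nabla\times E=\Lambda(\varepsilon E+P)$ and $|P|\le\rho|E|$, with $0<\rho\le\rho_0$. Then there are continuous corrections to $\varepsilon$ and $E$, vanishing outside $\Omega$ and bounded by $C\rho^{1/2}$ and $C\rho^{1/2}|E|$, that remove $P$ and create no source on $\partial\Omega$.*

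*Proof.* Consider first one grating, with unit normal $\nu$, phase $\psi=K\nu\cdot r$, and smooth amplitude $A(r)$, $|A|\le1/2$, compactly supported in $\Omega$. Write $E=E_\nu\nu+E_\perp$. The mean of $(1+A\cos\psi)^{-1}$ over $\psi$ is $(1-A^2)^{-1/2}$. Hence there is a smooth periodic function $G(r,\psi)$, of zero mean in $\psi$, with

$$\partial_\psi G=E_\nu\left[\frac{\sqrt{1-A^2}}{1+A\cos\psi}-1\right].$$

Define

$$\varepsilon'=\varepsilon(1+A\cos\psi),\qquad E'=E+\frac1K\nabla\big[G(r,K\nu\cdot r)\big]+\frac{\Lambda\varepsilon A\cos\psi}{K^2}E_\perp .$$

The gradient term has no curl. As $K\to\infty$ we therefore have

$$E'=E+\nu\,\partial_\psi G+O(K^{-1}),\qquad \nabla\times\nabla\times(E'-E)=\Lambda\varepsilon A\cos\psi\,E_\perp+O(K^{-1}).$$

In the new residual $P'=\Lambda^{-1}\nabla\times\nabla\times E'-\varepsilon'E'$ the leading oscillating terms cancel, leaving

$$P'=P+\varepsilon\big(1-\sqrt{1-A^2}\big)E_\nu\nu+O(K^{-1}). \tag{15}$$

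All changes are smooth and confined to the support of $A$. Let $0\le\zeta\le1$ be a smooth cut-off with compact support in $\Omega$, and let $c$ be small, smooth and positive. The smooth amplitude

$$A=\zeta\,\big[(c/\varepsilon)(2-\zeta^2c/\varepsilon)\big]^{1/2}$$

makes the added term in Eq. (15) equal to $\zeta^2c\,\nu\nu^TE$.

Now form the symmetric matrix

$$S=\frac{PE^T+EP^T}{|E|^2}-\frac{(P\cdot E)EE^T}{|E|^4}.$$

It satisfies $SE=P$, and its Frobenius norm is at most $\sqrt2\rho$. Take nine normals: the three Cartesian unit vectors $\hat e_i$, with $c=2\rho-S_{ii}$, and the six vectors $(\hat e_i\pm\hat e_k)/\sqrt2$, $i<k$, with $c=2\rho\mp S_{ik}$. Each $c$ lies between $\rho/2$ and $4\rho$, and

$$\sum c\,\nu\nu^T=6\rho I-S.$$

Choose $\zeta=1$ on the support of $P$, and apply the nine gratings in turn to the current field and permittivity. Each $K$ is taken so large that its $O(K^{-1})$ terms are below $\rho^{3/2}\min|E|$.

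Each grating changes $\varepsilon$ by at most $C\rho^{1/2}$ and $E$ by at most $C\rho^{1/2}|E|$. Replacing the current field by the initial one in the added term of Eq. (15) thus costs at most $C\rho^{3/2}|E|$. The final residual is

$$P+\zeta^2(6\rho I-S)E+O(\rho^{3/2}|E|)=6\rho\zeta^2E+O(\rho^{3/2}|E|).$$

Adding the scalar $6\rho\zeta^2$ to the permittivity leaves a smooth, compactly supported residual of relative size $C\rho^{3/2}$. These constants are absolute, since derivatives of the data enter only through the choice of $K$. For small $\rho_0$ the new relative residual is at most $\rho/4$.

Repeat this stage with $\rho_k=4^{-k}\rho$. Since $\sum_k\rho_k^{1/2}=2\rho^{1/2}$, the permittivity stays in $[1,7]$, the field stays away from zero, and the constants remain uniform. The corrections, extended by zero, converge uniformly in all space, and the residuals tend uniformly to zero. The equation passes to the limit in the sense of distributions. ∎

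We apply the Lemma in every cell to Eq. (13), with $\rho=C\eta^{4M}$. The corrected field is square integrable and solves Eq. (2) exactly. Its curl is square integrable because both $E$ and $\nabla\times\nabla\times E$ are. The permittivity changes by at most $C\eta^{2M}=O(\Delta^M)$. With Eq. (11), this proves statements 2 and 3.

For small $\eta$ this change is below the offset $\eta^3$, which is present throughout $\Omega$. Since $\inf W>0$ and $\sup W<1$, Eq. (14) gives statement 1. Finally, Eq. (11) gives $E(r_0)=u(r_0)+O(\eta)$ and $\int\varepsilon|E|^2=(1+O(\eta))\sum_jf_j^2$. Replacing the sum by an integral proves statement 4.

It remains to make the volume small. We first find the best value that Eq. (1) allows for any positive square-integrable envelope, with no regard to radiation. Put its maximum at $\tau=0$, with $f(0)=1$. The decay rate $\kappa=-f'/f$ obeys

$$\kappa'=\kappa^2+\beta-W,\qquad\kappa(0)=0.$$

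Multiplying Eq. (1) by $f$ and integrating shows that $\beta>0$. Since $\kappa'\ge\kappa^2+\beta-1$, the rate would diverge at finite $\tau$ if $\beta>1$, or if $\kappa$ ever exceeded $\sqrt{1-\beta}$. The case $\beta=1$ allows no decay. Hence $\beta=\cos^2\vartheta$ with $0<\vartheta<\pi/2$. Using also $\kappa'\le\kappa^2+\beta$, we find

$$\kappa(\tau)\le\kappa_0(\tau)=\begin{cases}\cos\vartheta\,\tan(\tau\cos\vartheta),&0\le\tau\le\vartheta/\cos\vartheta,\\ \sin\vartheta,&\tau\ge\vartheta/\cos\vartheta.\end{cases}$$

The right side belongs to the single-step cavity, with $W=0$ inside and $W=1$ outside. The same argument applies for $\tau<0$, and integration gives

$$\int f^2\ge\frac{\vartheta}{\cos\vartheta}+\frac1{\sin\vartheta}, \tag{16}$$

with equality for the step. The minimum is approximately 2.465, near $\vartheta=0.68$.

Admissible envelopes come arbitrarily close to this value. Keep $\kappa=\kappa_0$ up to a large distance $\tau_1$, continue with $\kappa=\sin\vartheta\,(\tau_1/\tau)^{1-\alpha}$, and extend $\kappa$ as an odd function. The tail then has the required form, and $W=\beta+\kappa^2-\kappa'$ lies in $[0,1+1/\tau_1]$. The contribution of $|\tau|>\tau_1$ to $\int f^2$ vanishes as $\tau_1\to\infty$.

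For large $\tau_1$, rounding the corners of $\kappa$ gives a smooth envelope with $-\iota\le W\le1+\iota$, where $\iota>0$ is as small as we wish. Now replace $f(\tau)$ by $f(\tau/\sqrt{1+4\iota})$ and $\beta$ by $(\beta+2\iota)/(1+4\iota)$. The new envelope is admissible, and $\int f^2$ is arbitrarily close to the minimum. Taking $\Gamma$ close to $\Gamma_*$ gives Eq. (7) and completes the proof of the Theorem. ∎

Eliminating radiation therefore costs an arbitrarily small fraction of the volume at leading order. For a sense of scale, Ref [1] finds $V=1.73(\lambda/n)^3$ for a step cavity with $\Delta n=0.02$. Envelope scaling then suggests $V\lesssim1.7\,(0.02/\Delta n)^{1/2}(\lambda/n)^3$ when $Z$ is small. This is only an estimate. We have not computed how small $\Delta$ must be, and we do not claim that the Theorem extends to $\Delta n=0.02$.

The slow tails are unavoidable. Suppose that the slab has finite width, so that it lies inside a cylinder about the $x$-axis. Let a lossless mode have $e^{\sigma|x|}E$ square integrable for some $\sigma>0$. Its Fourier transform in $x$ is then analytic in $k_x$ near the real axis. For $|k_x|<\omega$, each component is a square-integrable solution of the two-dimensional Helmholtz equation, with real nonzero wavenumber, outside a disc. Such solutions vanish by Rellich's theorem [20]. By analyticity in $k_x$ the mode vanishes outside the cylinder, and hence throughout the surrounding air. A lossless mode with an evanescent field therefore cannot have $\alpha=1$.

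We finally consider finite devices with imperfect profiles. Let $1\le\tilde\varepsilon\le n^2$ satisfy $|\tilde\varepsilon-\varepsilon|\le\delta\tilde\varepsilon$ for $|x|\le J+1$, where $J\ge1$. Beyond this range it is arbitrary, and may be air. The Maxwell operator

$$\mathcal M(E,H)=(i\tilde\varepsilon^{-1}\nabla\times H,\,-i\nabla\times E)$$

is self-adjoint in the energy norm. Take the initial state $\Psi\propto\xi(x)(E,H)$, of unit norm, where $H=\nabla\times E/i\omega$ and $\xi$ falls smoothly from 1 to 0 over $J\le|x|\le J+1$.

Both $E_j$ and $H_j$ have $L^2$ norm at most $Cf_j$. For the grating correction $F$ in one cell, the bound on the curl follows from $\int|\nabla\times F|^2=\int F\cdot\nabla\times\nabla\times F$ and Eqs. (2) and (13). Only the permittivity error and $\xi'$ contribute to $(\mathcal M-\omega)\Psi$, so its norm is at most $\omega[\delta+Cf(\eta J)]$. Integrating in time gives

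$$|\langle\Psi,e^{-i\mathcal Mt}\Psi\rangle|\ge1-\omega t\,[\delta+Cf(\eta J)].$$

Define the ring-down quality factor as $Q=\omega t_e$, where $t_e$ is the first time at which the squared overlap falls to $1/e$. This is the usual $Q$ when the decay is exponential. Since $1-e^{-1/2}>1/3$,

$$\frac1Q\le3\delta+C\exp[-\sigma(\eta J)^\alpha]. \tag{17}$$

For an infinitely wide slab, a lateral cut-off adds a term that tends to zero as the retained width grows.

Stopping the Lemma after $k$ stages gives a smooth profile that obeys statement 1 and has $\delta\le C2^{-k}\Delta^M$. We may hold $\Delta$ fixed while increasing $k$ and $J$, and the volume of the stored field then tends to $V$. Finite devices with smooth isotropic profiles thus exceed any prescribed $Q$, at a fixed index change and bounded volume.

## 5. Conclusions

Under the band-edge assumption (A), an arbitrarily weak reduction of the refractive index turns a diamond PCS waveguide into a cavity with no radiation loss. Earlier designs reached $3\times10^7$ by index modification in diamond and above $10^9$ by geometrical tuning. Here the radiative $Q$ is infinite, and so are $Q/V^{1/2}$ and $Q/V$. The cavity can be written around a selected colour centre while leaving its surroundings undamaged. The proof applies equally to nanobeams that satisfy (A). Replacing $\beta$, $W$ and $s$ by $\beta-1$, $W-1$ and $-s$ gives the same result for a process that raises the index.

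The result establishes that radiation sets no upper limit on $Q$, but it is not a fabrication recipe. The profile is patterned in depth as well as in the plane, and exact cancellation uses weak gratings of arbitrarily short period. The resonance lies at or very near the band edge of the distant waveguide, since $W\to\beta$. Equation (17) is a worst-case bound and does not establish the broad tolerances found numerically in Ref [1]. Ion damage also introduces absorption [21], which our model omits. In a real device, absorption and patterning accuracy would limit $Q$.
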